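\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\bp}{\bar{\psi}}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\Delta^{\alpha/2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Heat kernel estimates with Hardy potential]{Heat kernel estimates of fractional Schr\"odinger operators with Hardy potential on half-space and fat open sets}
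\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp bounds for the heat kernel of the Dirichlet fractional Laplacian with Hardy potential on half-spaces and $C^{1,\beta}$ open sets, in every dimension and for every coupling constant up to and including the critical one. They follow from a necessary and sufficient condition for approximate factorization of Schr\"odinger heat kernels on fat open sets.
\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge1$, $\alpha\in(0,2)$, and let $D\subsetneq\R^d$ be a nonempty open set. Put $\rho(x)=\dist(x,D^c)$. This paper concerns the heat kernel $\tp(t,x,y)$ of the Schr\"odinger operator
\[
L=\fl_D+q,
\]
where $\fl_D$ is the fractional Laplacian with zero exterior condition. The model case is the Hardy potential $q=\kappa\rho^{-\alpha}$. Following \cite{JM}, we parametrize the coupling constant by
\[
\kappa_\delta=\frac{\Gamma(\delta+\alpha/2)\Gamma(1-\delta+\alpha/2)}{\Gamma(\delta)\Gamma(1-\delta)},\qquad \delta\in(-\alpha/2,1/2].
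\]
The map $\delta\mapsto\kappa_\delta$ is an increasing bijection onto $(-\infty,\kappa^*]$, where $\kappa^*=\Gamma(\frac{1+\alpha}2)^2/\pi$. Our first result is the following.

\begin{theorem}\label{thm:half}
Let $D=\{x\in\R^d:x_d>0\}$, $\delta\in(-\alpha/2,1/2]$ and $q=\kappa_\delta\rho^{-\alpha}$. Then $\tp$ is jointly continuous on $(0,\infty)\times D\times D$, and for all $t>0$ and $x,y\in D$,
\begin{equation}\label{eq:main}
\tp(t,x,y)\approx\Big(1\wedge\frac{\rho(x)}{t^{1/\alpha}}\Big)^{\alpha/2-\delta}\Big(1\wedge\frac{\rho(y)}{t^{1/\alpha}}\Big)^{\alpha/2-\delta}\Big(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\Big).
\end{equation}
\end{theorem}

The boundary need not be flat. We say that $D$ is $C^{1,\beta}$ if, in a ball of fixed radius around each boundary point and after a rotation, it is the region above the graph of a function whose $C^{1,\beta}$ norm is bounded by a fixed constant. For $d=1$ this means a union of intervals whose lengths and gaps are bounded below. Such sets may be unbounded or disconnected.

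\begin{theorem}\label{thm:smooth}
Let $D$ be $C^{1,\beta}$ for some $\beta\in(0,1]$, let $\delta\in(-\alpha/2,1/2]$, and let $q$ be a Borel function with
\[
|q-\kappa_\delta\rho^{-\alpha}|\le A(1+\rho^{\eps_0-\alpha})\quad\text{on }D
\]
for some $A\ge0$ and $\eps_0\in(0,\alpha)$. Then $\tp$ is jointly continuous, and for every finite $T$ the estimate \eqref{eq:main} holds on $(0,T)\times D\times D$. If $D$ is bounded and $\lambda_1$ is the bottom of the spectrum of $-L$, then
\begin{equation}\label{eq:large}
\tp(t,x,y)\approx e^{-\lambda_1t}\rho(x)^{\alpha/2-\delta}\rho(y)^{\alpha/2-\delta},\qquad t\ge1,\ x,y\in D.
\end{equation}
\end{theorem}

The range of coupling constants is optimal in both theorems, because $\tp\equiv\infty$ for $\kappa>\kappa^*$ (Proposition \ref{prop:blow}).

Both results come from a criterion that needs no smoothness. We call $D$ \emph{fat up to scale} $R\in(0,\infty]$ if there is $\theta\in(0,1)$ such that, for all $x\in D$ and $0<r<R$, the ball $B(x,r)$ contains a point $w$ with $\rho(w)\ge\theta r$. Fatness up to one finite scale implies fatness up to every finite scale. Lipschitz sets have this property. Let $p$ and $\cE$ be the heat kernel and the quadratic form of the fractional Laplacian on $\R^d$, and put
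\[
Q(u)=\cE(u)-\int_Dqu^2\,dx,\qquad \psi_t(x)=\int_D\tp(t,x,y)\,dy.
\]

\begin{theorem}\label{thm:crit}
Let $T\in(0,\infty]$, let $D$ be fat up to scale $T^{1/\alpha}$, and let $q$ be a locally bounded Borel function on $D$ with $q\ge-A(\rho^{-\alpha}+1/T)$ for some $A\ge0$. The following are equivalent.
\begin{itemize}
\item[(a)] There are $c_0,r_0>0$, with $r_0=\infty$ if $T=\infty$, such that for $0<r<r_0$,
\begin{equation}\label{eq:FK}
Q(u)\ge c_0r^{-\alpha}\|u\|_2^2\qquad\text{whenever }u\in C_c^\infty(D),\ \diam\supp u\le r.
\end{equation}
\item[(b)] For $0<t<T$ the function $\psi_t$ is finite on $D$, and
\begin{equation}\label{eq:fact}
\tp(t,x,y)\approx\psi_t(x)\psi_t(y)p(t,x,y),\qquad 0<t<T,\ x,y\in D.
\end{equation}
\end{itemize}
If they hold, then $\tp$ is jointly continuous on $(0,\infty)\times D\times D$.
\end{theorem}

\begin{corollary}\label{cor:ex}
Under the assumptions of Theorem \ref{thm:crit}, the factorization \eqref{eq:fact} holds in each of the following cases.
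\begin{itemize}
\item[(i)] There are $a\in[0,1)$ and $b\ge0$, with $b=0$ if $T=\infty$, such that $\int q_+u^2\le a\cE(u)+b\|u\|_2^2$ for all $u\in C_c^\infty(D)$.
\item[(ii)] $D$ is convex and $q\le\kappa^*\rho^{-\alpha}$.
\end{itemize}
\end{corollary}

Case (i) covers $\kappa\rho^{-\alpha}$ on a Lipschitz set for every $\kappa$ below the Hardy constant of that set. Case (ii) covers the critical potential on all bounded convex sets and, with $T=\infty$, on all convex cones.

The notation $f\approx g$ means that $f/g$ lies between two positive constants. The letters $c$ and $C$ stand for positive constants that may change from line to line. Functions on $D$ are extended by zero to $\R^d$.

\subsection{Historical background}
For $q=0$, estimate \eqref{eq:main} on $C^{1,1}$ sets is due to Chen, Kim and Song \cite{CKS}, and the factorization \eqref{eq:fact} on fat sets to Bogdan, Grzywny and Ryznar \cite{BGR}. Cho, Kim, Song and Vondra\v cek \cite{CKSV} proved both statements for critical killing potentials. Song, Wu and Wu \cite{SWW} obtained the explicit estimate on $C^{1,\beta}$ sets with $\beta>(\alpha-1)_+$, and \cite{CKSV2} treats killed processes with more singular jump kernels. These works require a Markov semigroup. On the half-space this means
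\[
\kappa\le\kappa^\circ:=\Gamma(\alpha)\sin(\pi\alpha/2)/\pi,
\]
where $\kappa^\circ x_d^{-\alpha}$ is the rate of jumps out of $D$. We have $\kappa^\circ<\kappa^*$ unless $\alpha=1$.

Critical potentials that create mass were handled by Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP} for a point singularity. Jakubowski and Maciocha \cite{JM} developed that method on the half-line and proved Theorem \ref{thm:half} for $d=1$ and $\delta\in(0,1/2]$. The invariant functions on which the method rests are studied further in \cite{JS}. For $\alpha=2$, estimates in smooth domains with the critical potential were given by Filippas, Moschini and Tertikas \cite{FMT}.

\subsection{Comments}
The number $\kappa^*$ is the best constant in the Hardy inequality of Bogdan and Dyda \cite{BD} on the half-space. Frank and Merz \cite[Section 2]{FM} conjectured that \eqref{eq:main} holds there for all $\kappa\le\kappa^*$; their coupling constant is $\lambda=\kappa^\circ-\kappa$. They also showed that the upper bound would extend their equivalence of Sobolev norms, and their generalized and reversed Hardy inequalities, to this whole range. Theorem \ref{thm:half} proves the conjecture and makes those extensions unconditional. To our knowledge, the range $\kappa^\circ<\kappa\le\kappa^*$ was open for every $d\ge2$, even on the half-space.

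The proof of Theorem \ref{thm:crit} uses no invariant function. Its ingredients are an off-diagonal $L^2$ bound valid whenever $Q\ge0$, Nash's method, and a lower bound for the mass carried away from the boundary by one jump. An iteration over scales combines them. The $L^2$ bound is a variant of the Davies--Gaffney argument, and we use the localization formula for nonlocal forms found in \cite{FLS}. Barriers made of two powers of the distance appear in \cite{CKSV}. Approaching the critical exponent from one side, and the proof of blowup, follow \cite{BGJP,JM}. For convex sets we use ideas from \cite{LS,BBZ}.

Section \ref{sec:pre} defines $\tp$ and lists the standard tools. Section \ref{sec:int} contains the three integral estimates. Theorem \ref{thm:crit} is proved in Section \ref{sec:two}, and the results on Hardy potentials in Section \ref{sec:hardy}.

\section{Preliminaries}\label{sec:pre}
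Let $\nu(y)=c_{d,\alpha}|y|^{-d-\alpha}$ be normalized so that
\[
\fl w(x)=\lim_{\eta\downarrow0}\int_{|y|>\eta}(w(x+y)-w(x))\nu(y)\,dy
\]
has symbol $-|\xi|^\alpha$. Then $\cE(u)=\frac12\iint(u(x)-u(y))^2\nu(x-y)\,dx\,dy$. We denote the corresponding stable process by $X$ and its semigroup by $P_t$. Put
\[
k(x)=(1+|x|)^{-d-\alpha},\qquad k_r(x)=r^{-d}k(x/r).
\]
\emph{Whenever $t$ and $r$ occur together, $r=t^{1/\alpha}$.} We freely use the standard bounds
\[
p(t,x,y)\approx k_r(x-y),\qquad k_r*k_r\approx k_r,\qquad k_r(x+y)\le(1+|y|/r)^{d+\alpha}k_r(x).
\]
We measure the local size of a function by
\[
[f]_r(z)=\Big(r^{-d}\int_{B(z,r)}f^2\Big)^{1/2}.
\]
The Fubini theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:loc}
\int|fg|\le C\int[f]_r[g]_r,\qquad [f]_r(z)\le C\sup_{w\in B(z,2r)}[f]_{r'}(w)\quad(0<r'\le r).
\end{equation}

\subsection{Killed process and Schr\"odinger perturbations}
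For an open set $U$, let $\tau_U$ be the exit time of $X$ and $p_U$ the transition density of the killed process. Let $q$ be locally bounded on $D$ and $e_q(t)=\exp\int_0^tq(X_s)\,ds$. For open $U\Subset D$ put
\[
\tP^U_tf(x)=\E^x[e_q(t)f(X_t);\,t<\tau_U].
\]
Since $q$ is bounded on $U$, the usual Feynman--Kac theory applies (see \cite{book,CZ}). Thus $\tP^U_t$ is the self-adjoint semigroup on $L^2(U)$ associated with the closure of $(Q,C_c^\infty(U))$. Its kernel $\tp^U$ is symmetric, continuous, and lies between $e^{t\inf_Uq}p_U$ and $e^{t\sup_Uq}p_U$. We define
\[
\tp(t,x,y)=\lim_{U\uparrow D}\tp^U(t,x,y)\in(0,\infty],\qquad \tP_tf(x)=\int_D\tp(t,x,y)f(y)\,dy.
\]
The limit is increasing. Hence $\tp$ is symmetric, satisfies the Chapman--Kolmogorov equation, and is the increasing limit of the kernels defined by $q\wedge n$. For $q\ge0$ it is the sum of the perturbation series used in \cite{JM}. If $Q$ is bounded below, monotone convergence of forms shows that $\tP_t$ is the semigroup of the Friedrichs extension of $-L$ from $C_c^\infty(D)$.

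Write $Lw=\fl w+qw$ on $D$. If $w\in C^2(D)$, $\int|w|k<\infty$, $a\in\R$ and $x\in U\Subset D$, then Dynkin's formula reads
\begin{equation}\label{eq:dyn}
\E^x[e_{q+a}(t\wedge\tau_U)w(X_{t\wedge\tau_U})]=w(x)+\E^x\int_0^{t\wedge\tau_U}e_{q+a}(s)(L+a)w(X_s)\,ds.
\end{equation}
If $q$ is bounded above and $\varphi\in C_c^\infty(D)$, we may let $U\uparrow D$ by dominated convergence and get
\begin{equation}\label{eq:dyn2}
\tP_t\varphi(x)=\varphi(x)+\int_0^t\tP_sL\varphi(x)\,ds.
\end{equation}

We need two facts about $Q$. For bounded Lipschitz $\chi$, expanding the squares gives the localization formula
\begin{equation}\label{eq:IMS}
Q(u,\chi^2u)=Q(\chi u)-\frac12\iint(\chi(x)-\chi(y))^2u(x)u(y)\nu(x-y)\,dx\,dy.
\end{equation}
Next, let $u\in C_c^\infty(D)$, and let $w\ge0$ be positive and $C^2$ near $\supp u$, with $\int wk<\infty$. For $v=u^2/w$, extended by zero, we have $(u(x)-u(y))^2\ge(w(x)-w(y))(v(x)-v(y))$. Integration yields the ground state inequality
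\begin{equation}\label{eq:barta}
Q(u)\ge\int u^2\,\frac{-Lw}{w}\,dx.
\end{equation}

\subsection{Fat sets}\label{ss:fat}
From here until the end of Section \ref{sec:two}, $D$, $q$ and $T$ are as in Theorem \ref{thm:crit}. For $t<T$ put $D_r=\{\rho\ge\theta r/2\}$. By fatness,
\begin{equation}\label{eq:fat}
|D_r\cap B(x,2r)|\ge cr^d,\qquad x\in D.
\end{equation}
Fix $0\le\varphi\in C_c^\infty(B(0,\theta/4))$ with $\int\varphi=1$, and let $\varphi_w(z)=r^{-d}\varphi((z-w)/r)$. If $w\in D_r$, then $q\ge-C/t$ on $B(w,\theta r/4)$. The Dirichlet heat kernel of a ball is positive and continuous, so scaling gives
\begin{equation}\label{eq:interior}
\tp(t,w,\cdot)\ge c\varphi_w\quad\text{and}\quad\psi_t(w)\ge c,\qquad w\in D_r.
\end{equation}

\section{Integral estimates}\label{sec:int}
We first show that \eqref{eq:FK} implies a Nash inequality. The argument uses $\alpha<2$ in an essential way.

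\begin{lemma}\label{lem:nash}
If \eqref{eq:FK} holds for a given $r$, then for all $u\in C_c^\infty(D)$,
\begin{equation}\label{eq:nash}
Q(u)\ge-Cr^{-\alpha}\|u\|_2^2\quad\text{and}\quad\|u\|_2^2\le Cr^\alpha Q(u)+Cr^{-d}\|u\|_1^2,
\end{equation}
where $C=C(d,\alpha,c_0)$.
\end{lemma}
\begin{proof}
By scaling, let $r=1$. Take $\chi\in C_c^\infty(B(0,1/2))$ with $\int\chi^2=1$. Apply \eqref{eq:IMS} to $\chi(\cdot-z)$, use \eqref{eq:FK}, and integrate in $z$. This gives
\[
Q(u)\ge c_0\|u\|_2^2-\frac12\iint j(x-y)|u(x)u(y)|\,dx\,dy,\qquad j(y)=\nu(y)\int(\chi(z+y)-\chi(z))^2dz.
\]
Since $j(y)\le C(1\wedge|y|^2)\nu(y)$, the function $j$ is integrable, and the first inequality follows from Young's inequality. Now choose $\eta>0$ with $\int_{|y|<\eta}j\le c_0$. Outside $B(0,\eta)$ the function $j$ is bounded. Hence $Q(u)\ge\frac12c_0\|u\|_2^2-C\|u\|_1^2$.
\end{proof}

The constant in the next lemma does not depend on $D$ or $q$.

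\begin{lemma}\label{lem:off}
If $Q\ge0$ on $C_c^\infty(D)$, then for all Borel $f\ge0$, $r>0$ and $0\le s\le r^\alpha$,
\[
[\tP_sf]_r\le C(d,\alpha)\,k_r*[f]_r.
\]
In particular $[\psi_s]_r\le C$.
\end{lemma}
\begin{proof}
By scaling and monotone convergence it suffices to consider $r=1$ and $u_s=\tP_s^Uf$, where $U\Subset D$ and $f\in L^2(U)$. Put
\[
\chi_z(x)=(1+|x-z|)^{-2d-\alpha},\qquad a_s(z)=\|\chi_zu_s\|_2.
\]
We have $[u_s]_1\le Ca_s$. Also $a_s(z)\approx a_s(z')$ for $|z-z'|\le1$, so $a_s\le Ck*a_s$. By \eqref{eq:IMS} and $Q\ge0$,
\[
\partial_sa_s(z)^2=-2Q(u_s,\chi_z^2u_s)\le\iint(\chi_z(x)-\chi_z(y))^2u_s(x)u_s(y)\nu(x-y)\,dx\,dy.
\]
If $|x-y|\le1$, then $(\chi_z(x)-\chi_z(y))^2\le C|x-y|^2\chi_z(x)\chi_z(y)$. This part of the integral is therefore at most $Ca_s(z)^2$. If $|x-y|>1$, we bound the square by $\chi_z(x)^2+\chi_z(y)^2$. This part is at most
\[
C\int\chi_z^2\,u_s\,(k*u_s)\le Ca_s(z)\|\chi_z\,(k*u_s)\|_2.
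\]
Since $\int_{B(w,1)}u_s\le Ca_s(w)$, we have
\[
k*u_s(x)\le Ck*a_s(x)\le C(1+|x-z|)^{d+\alpha}\,k*a_s(z).
\]
Thus $\|\chi_z\,(k*u_s)\|_2\le Ck*a_s(z)$. Altogether $\partial_sa_s^2\le Ca_s\,(k*a_s)$, whence
\[
a_s\le a_0+C\int_0^sk*a_v\,dv.
\]
The functions $a_v$ are bounded by $\|f\|_2$. Iterating and using $k*k\le Ck$, we get $a_s\le Ck*a_0$ for $s\le1$. Finally, $f=c\int f\one_{B(w,1)}\,dw$, so Minkowski's inequality gives $a_0\le Ck*[f]_1$.
\end{proof}

We now introduce the time average
\[
\bp_t(x)=\frac1t\int_0^t\psi_s(x)\,ds.
\]

\begin{lemma}\label{lem:entr}
Let $q$ be bounded above. There are $c>0$ and $\gamma\in(0,1)$, depending only on $d,\alpha,\theta,A$, such that for $t<T$, $x\in D$ and $w\in D_r$,
\begin{equation}\label{eq:entr}
\tP_t\varphi_w(x)\ge\frac ct\int_0^t\int_D\tp(s,x,z)k_r(z-w)\,dz\,ds.
\end{equation}
Moreover,
\begin{equation}\label{eq:scal}
\psi_t(x)\ge\gamma\bp_t(x)\quad\text{and}\quad\bp_{\eta t}(x)\le\eta^{\gamma-1}\bp_t(x),\qquad 0<\eta\le1.
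\end{equation}
\end{lemma}
\begin{proof}
If $\varphi(z)=0$, then $\fl\varphi(z)=\int\varphi(y)\nu(y-z)\,dy\ge2ck(z)$. So the set $\{\fl\varphi\le ck\}$ is a compact subset of $\{\varphi>0\}$. It follows that $\fl\varphi\ge ck-C\varphi$ on $\R^d$. Since $q\ge-C/t$ on $\supp\varphi_w$, scaling gives
\[
L\varphi_w\ge t^{-1}\big(ck_r(\cdot-w)-C\varphi_w\big).
\]
By \eqref{eq:dyn2}, the nonnegative function $y(s)=\tP_s\varphi_w(x)$ satisfies
\[
y'(s)+\frac Ct\,y(s)\ge\frac ct\int_D\tp(s,x,z)k_r(z-w)\,dz.
\]
Multiplying by $e^{Cs/t}$ and integrating over $(0,t)$ proves \eqref{eq:entr}.

Next we integrate \eqref{eq:entr} over $w\in D_r$. The left side becomes at most $\psi_t(x)$. By \eqref{eq:fat}, $\int_{D_r}k_r(z-w)\,dw\ge c$ for every $z\in D$, so the right side becomes at least $\gamma\bp_t(x)$. Thus $\Psi(t)=t\bp_t(x)$ satisfies $t\Psi'\ge\gamma\Psi$, and $t^{-\gamma}\Psi(t)$ is nondecreasing. This is the second part of \eqref{eq:scal}.
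\end{proof}

\section{Two-sided estimates and joint continuity}\label{sec:two}
Until Subsection \ref{ss:nec} we assume condition (a) of Theorem \ref{thm:crit}. We make two reductions.

First, we may assume \eqref{eq:FK} for all $r>0$, so that $Q\ge0$. Indeed, if $T<\infty$, Lemma \ref{lem:nash} gives $\lambda>0$ with $Q(u)+\lambda\|u\|_2^2\ge\|u\|_2^2$. The potential $q-\lambda$ then satisfies \eqref{eq:FK} for all $r$, with a smaller $c_0$, and its heat kernel is $e^{-\lambda t}\tp$.

Second, we replace $q$ by $q\wedge n$, where $n\ge0$. This preserves \eqref{eq:FK} and the lower bound on $q$. \emph{All constants below are independent of $n$}, and we let $n\to\infty$ in Subsection \ref{ss:cont}. The truncation ensures that $\tp\le e^{nt}p$ and that $\bp_t(x)\to1$ as $t\to0$.

Fix $x\in D$ and write $f_t=\tp(t,x,\cdot)$. All times lie in $(0,T)$.

\begin{lemma}\label{lem:diag}
We have $\|f_t\|_2\le Ct^{-d/(2\alpha)}\bp_t(x)$.
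\end{lemma}
\begin{proof}
Let $x\in U\Subset D$ and $f^U_s=\tp^U(s,x,\cdot)$. The spectral theorem gives $sQ(f_s^U)\le\|f_{s/2}^U\|_2^2$. As $U$ is bounded, \eqref{eq:nash} extends to the form domain on $U$. We apply it to $f^U_s$, with a small multiple of $s^{1/\alpha}$ as the radius, and let $U\uparrow D$. For every $\eps>0$ we obtain
\[
\|f_s\|_2\le\eps\|f_{s/2}\|_2+C_\eps s^{-d/(2\alpha)}\psi_s(x).
\]
The function $s\mapsto\|f_s\|_2$ is nonincreasing, so averaging over $s\in(t/2,t)$ gives
\[
\|f_t\|_2\le\eps\|f_{t/4}\|_2+C_\eps t^{-d/(2\alpha)}\bp_t(x).
\]
Put $G(t)=t^{d/(2\alpha)}\|f_t\|_2/\bp_t(x)$. Since $\bp_{t/4}\le4\bp_t$, a suitable $\eps$ yields $G(t)\le\frac12G(t/4)+C$. By the truncation, $G$ is bounded near $0$. Iteration gives $G\le2C$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
For all $z\in\R^d$ we have $[f_t]_r(z)\le C\bp_t(x)k_r(z-x)$.
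\end{lemma}
\begin{proof}
Let $F(t)=\sup_z[f_t]_r(z)/k_r(z-x)$, so that $F(t)\le Ce^{nt}$. Take $\eta\in(0,1)$ and $s=\eta t$. If $|z-x|\le4r$, then Lemma \ref{lem:diag} and \eqref{eq:scal} give
\[
[f_s]_r(z)\le r^{-d/2}\|f_s\|_2\le C_\eta\bp_t(x)k_r(z-x).
\]
If $|z-x|>4r$, then \eqref{eq:loc} with $r'=s^{1/\alpha}$ gives
\[
[f_s]_r(z)\le CF(s)\,s\,|z-x|^{-d-\alpha}\le C\eta F(s)k_r(z-x).
\]
Since $f_t=\tP_{t-s}f_s$, Lemma \ref{lem:off} and $k_r*k_r\le Ck_r$ imply
\[
F(t)\le C_\eta\bp_t(x)+C_1\eta F(\eta t),
\]
where $C_1$ does not depend on $\eta$. By \eqref{eq:scal}, the ratio $\Phi(t)=F(t)/\bp_t(x)$ satisfies
\[
\Phi(t)\le C_\eta+C_1\eta^\gamma\Phi(\eta t).
\]
Fix $\eta$ with $C_1\eta^\gamma\le1/2$. As $\Phi$ is bounded near $0$, iteration gives $\Phi\le2C_\eta$.
\end{proof}

We draw three consequences. Let $t\le s\le2t$. By Lemma \ref{lem:off}, the bound of Lemma \ref{lem:key} also holds for $[f_s]_r$. Integrating it and using \eqref{eq:loc}, we get $\psi_s\le C\bp_t$. On the other hand, $\psi_s\ge\gamma\bp_s\ge\gamma\bp_t/2$. Hence
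\begin{equation}\label{eq:doub}
\psi_s(x)\approx\bp_t(x)\approx\psi_t(x),\qquad t\le s\le2t.
\end{equation}
Next, for $M\ge2$, integration over $|z-x|>(M-1)r$ gives $\int_{B(x,Mr)^c}f_t\le CM^{-\alpha}\psi_t(x)$. We may therefore fix $M$ such that
\begin{equation}\label{eq:tight}
\int_{B(x,Mr)}\tp(t,x,z)\,dz\ge\tfrac12\psi_t(x),\qquad x\in D,\ t<T.
\end{equation}
Finally, the Chapman--Kolmogorov equation, \eqref{eq:loc} and Lemma \ref{lem:key} give
\begin{equation}\label{eq:upper}
\tp(2t,x,y)\le C\int[\tp(t,x,\cdot)]_r\,[\tp(t,y,\cdot)]_r\le C\bp_t(x)\bp_t(y)k_r(x-y).
\end{equation}
By \eqref{eq:doub}, this is the upper bound in \eqref{eq:fact}.

\subsection{Lower bound}
Let $4t<T$ and $w\in D_r$. For $s\le t$, \eqref{eq:tight} shows that
\[
\int_Df_s(z)k_r(z-w)\,dz\ge c\psi_s(x)k_r(x-w).
\]
Together with \eqref{eq:interior} and \eqref{eq:entr}, this gives
\[
\tp(2t,x,w)\ge c\tP_t\varphi_w(x)\ge c\bp_t(x)k_r(x-w).
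\]
The same holds with any $y\in D$ in place of $x$. By symmetry and \eqref{eq:fat},
\begin{equation}\label{eq:lower}
\tp(4t,x,y)\ge\int_{D_r\cap B(x,2r)}\tp(2t,x,w)\tp(2t,y,w)\,dw\ge c\bp_t(x)\bp_t(y)k_r(x-y).
\end{equation}
By \eqref{eq:doub}, this is the lower bound in \eqref{eq:fact}.

\subsection{Finiteness and continuity}\label{ss:cont}
Let $B\Subset D$ be a ball and $K\subset B$ a compact set. Take $\zeta\in C_c^\infty(D)$ with $\one_B\le\zeta\le1$. The function $L\zeta$ is bounded uniformly in $n$. By \eqref{eq:tight} and \eqref{eq:dyn2}, there is $s_0>0$, independent of $n$, such that
\[
\tfrac12\psi_s(x)\le\tP_s\zeta(x)\le1+C\int_0^s\psi_v(x)\,dv,\qquad x\in K,\ s\le s_0.
\]
Gronwall's lemma gives
\begin{equation}\label{eq:fin}
\psi_s(x)\le C\quad\text{and}\quad\tP_s\zeta(x)\le1+Cs,\qquad x\in K,\ s\le s_0.
\end{equation}
Now let $n\to\infty$. By monotone convergence, \eqref{eq:doub}--\eqref{eq:fin} hold for the untruncated potential. By \eqref{eq:doub} and \eqref{eq:fin}, each $\psi_t$ with $t<T$ is locally bounded on $D$. This proves (b).

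\begin{lemma}\label{lem:cont}
The kernel $\tp$ is jointly continuous on $(0,T)\times D\times D$.
\end{lemma}
\begin{proof}
Since $\tp(2t,x,y)=\int\tp(t,x,z)\tp(t,y,z)\,dz$, it suffices to show that $(t,x)\mapsto\tp(t,x,\cdot)\in L^2$ is continuous for $t<T/2$. Let $x\in K$ and $t\in[t_1,t_2]\subset(0,T/2)$. For small $s$ put
\[
g=\tp(s,x,\cdot)-\tp^B(s,x,\cdot)\ge0.
\]
By \eqref{eq:fin},
\[
\int_Bg\le1+Cs-e^{-s\sup_B|q|}\,\PP^x(\tau_B>s),
\]
which tends to $0$ as $s\to0$, uniformly in $x\in K$. For $z\notin B$, the upper bound and \eqref{eq:fin} give $g(z)\le Cs\psi_s(z)k(z-x)$. The upper bound and \eqref{eq:doub} also give $\|\tp(t-s,z,\cdot)\|_2\le C\psi_{t_1}(z)$. Therefore
\[
\|\tP_{t-s}g\|_2\le C\int g\psi_{t_1}\le C\sup_B\psi_{t_1}\int_Bg+Cs\int\psi_s(z)\psi_{t_1}(z)k(z-x)\,dz.
\]
The last integral is bounded, by \eqref{eq:loc} and Lemma \ref{lem:off}. So $\tp(t,x,\cdot)$ is the uniform $L^2$ limit, as $s\to0$, of $\tP_{t-s}\,\tp^B(s,x,\cdot)$. These maps are continuous in $(t,x)$.
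\end{proof}

\subsection{Necessity of the condition}\label{ss:nec}
We now drop the assumption (a).

\begin{lemma}\label{lem:nec}
Condition {\rm(b)} of Theorem \ref{thm:crit} implies condition {\rm(a)}.
\end{lemma}
\begin{proof}
Let $t<T/2$ and $z\in D$. By \eqref{eq:fact} and the Chapman--Kolmogorov equation,
\[
\psi_{2t}(z)=\tP_t\psi_t(z)\approx\psi_t(z)P_t(\psi_t^2)(z).
\]
In particular $P_t(\psi_t^2)(z)$ is finite. Furthermore,
\[
\psi_{2t}(z)^2r^{-d}\approx\tp(2t,z,z)=\int\tp(t,z,y)^2dy\le Cr^{-d}\psi_t(z)^2P_t(\psi_t^2)(z).
\]
Comparing the two displays gives $P_t(\psi_t^2)(z)\le C$, that is,
\begin{equation}\label{eq:L2}
\int_{B(z,r)}\psi_t^2\le Cr^d,\qquad z\in D,\ t<T/2.
\end{equation}

Fix $t$ and $z$, and put $\mu(dy)=\psi_t(y)^2dy$ and $N=8/\theta$. Let $a\le r/N$ and $s=a^\alpha$. On $D$ we have
\[
\psi_t=\tP_s\psi_{t-s}\approx\psi_s\,P_s(\psi_s\psi_{t-s}).
\]
On $B(z,Na)$ the last factor is comparable to its value $b$ at $z$. So \eqref{eq:L2}, applied at time $s$, gives $\mu(B(z,a))\le Cb^2a^d$. By fatness there is $w\in B(z,Na/2)$ with $\rho(w)\ge4a$. The set $B(w,2a)\setminus B(z,a)$ lies in $B(z,Na)$ and has measure at least $ca^d$. By \eqref{eq:interior}, $\psi_s\ge c$ on this set. Hence
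\[
\mu(B(z,a))\le C\mu\big(B(z,Na)\setminus B(z,a)\big).
\]
Summing over $a=N^{-j}r$, $j=1,\dots,m$, and using \eqref{eq:L2}, we find that $m\,\mu(B(z,N^{-m}r))\le Cr^d$.

Let $u\in C_c^\infty(D\cap B(z,N^{-m}r))$ and $\supp u\subset U\Subset D$. Since $1-t\lambda\le e^{-t\lambda}$ for all real $\lambda$, the spectral theorem gives
\[
\|u\|_2^2-tQ(u)\le\int u\,\tP_t^Uu\le Cr^{-d}\Big(\int|u|\psi_t\Big)^2\le\frac Cm\|u\|_2^2.
\]
Fix $m\ge2C$. Then $Q(u)\ge\|u\|_2^2/(2t)$ whenever $\diam\supp u<N^{-m}t^{1/\alpha}$ and $t<T/2$. This is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
We showed in Subsection \ref{ss:cont} that (a) implies (b), and Lemma \ref{lem:nec} is the converse. If $T<\infty$, the hypotheses and (a) remain valid for every finite $T$. So Lemma \ref{lem:cont} gives continuity for all times.
\end{proof}

\section{Hardy potential}\label{sec:hardy}
Let $D$ and $q$ be as in Theorem \ref{thm:smooth}, and fix $T<\infty$. The hypotheses of Theorem \ref{thm:crit} hold, so it remains to check (a) and to estimate $\psi_t$. Put
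\[
\kappa=\kappa_\delta,\qquad\sigma=\alpha/2-\delta\in[\tfrac{\alpha-1}2,\alpha),\qquad\hr=\rho\wedge1,\qquad\rho_r=(\rho+r)\wedge1.
\]
We use the following known formula (see \cite[Section 5]{BBC}, \cite{BD} and \cite[Section 1.2]{FM}). For $-1<s<\alpha$ and $x_d>0$,
\begin{equation}\label{eq:power}
\fl\big(x_d^s\one_{x_d>0}\big)=-K(s)x_d^{s-\alpha},\qquad K(s)=\frac{\Gamma(1+s)\Gamma(\alpha-s)}{\pi}\sin\Big(\pi\Big(\frac\alpha2-s\Big)\Big).
\end{equation}
The function $K$ is strictly decreasing on $[\frac{\alpha-1}2,\alpha)$, and $K(\sigma)=\kappa$.

We also use two standard properties of $C^{1,\beta}$ sets. The part of $D\cap B(z,r)$ where $\rho<a$ has measure at most $Car^{d-1}$ for $r\le1$. Hence, uniformly for $s$ in compact subsets of $(-1,\infty)$,
\begin{equation}\label{eq:layer}
\int_{D\cap B(z,r)}\rho^s\one_{\rho<a}\le Cr^{d-1}a^{1+s},\qquad a>0,\ r\le1.
\end{equation}
Truncating a regularized signed distance (see \cite{Lie} and \cite[Chapter VI]{St}) gives a function $g\in C^1(\R^d)\cap C^2(D)$ with $|g|\le1/2$ and $D=\{g>0\}$. Its gradient is bounded and $\beta$-H\"older on $\R^d$, and
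\[
g\approx\hr,\qquad|\nabla^2g|\le C\hr^{\beta-1}\qquad\text{on }D.
\]
Put $h_s=g^s\one_D$. Fix $\sigma_1\in(\sigma,\alpha)$. In what follows $s\in[\sigma,\sigma_1]$, and constants do not depend on $s$. Note that $s>-1/2$.

\begin{lemma}\label{lem:mean}
For $x\in D$, $r>0$ and $b\ge0$ we have $k_r*(bh_s)(x)\le C\rho_r(x)^s\sup_z[b]_r(z)$.
\end{lemma}
\begin{proof}
We have $[h_s]_r(x)\le C\rho_r(x)^s$. This is clear for $r\le\rho(x)/2$. It follows from \eqref{eq:layer} for $\rho(x)/2<r\le1$, and by covering with unit balls for $r>1$. By \eqref{eq:loc} and the Cauchy--Schwarz inequality on the balls $B(x,2^jr)$,
\[
k_r*(bh_s)(x)\le C\sup_z[b]_r(z)\sum_{j\ge0}2^{-j\alpha}\rho_{2^jr}(x)^s.
\]
Since $\rho_{2^jr}^s\le2^{js_+}\rho_r^s$ and $s\le\sigma_1<\alpha$, the sum is at most $C\rho_r(x)^s$.
\end{proof}

\begin{lemma}\label{lem:bar}
There is $\eps>0$, with $2\eps\le(\sigma_1-\sigma)\wedge\alpha$, such that on $D$,
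\begin{equation}\label{eq:bar}
\big|Lh_s-(\kappa-K(s))\rho^{-\alpha}h_s\big|\le C\hr^{2\eps-\alpha}h_s.
\end{equation}
\end{lemma}
\begin{proof}
By the assumption on $q$, it suffices to bound $\fl h_s+K(s)\rho^{-\alpha}h_s$. Where $\rho$ is bounded below, this function is bounded, by the $C^2$ bounds on $g$ and Lemma \ref{lem:mean}. So fix $x$ with $\rho:=\rho(x)$ small. Put
\[
\ell(y)=g(x)+\nabla g(x)\cdot(y-x),\qquad\ell_s=\ell^s\one_{\ell>0},\qquad a=|\nabla g(x)|.
\]
Then $|g(y)-\ell(y)|\le C|y-x|^{1+\beta}$ on $\R^d$. Evaluating this at a boundary point nearest to $x$ gives $g(x)\le a\rho+C\rho^{1+\beta}$, so $a\ge c$. Evaluating it at $x-\rho\nabla g(x)/a\in\overline D$ gives $g(x)\ge a\rho-C\rho^{1+\beta}$. Thus the distance from $x$ to $\{\ell=0\}$ is $g(x)/a=\rho(1+O(\rho^\beta))$. By \eqref{eq:power},
\[
\fl\ell_s(x)=-K(s)\rho^{-\alpha}h_s(x)(1+O(\rho^\beta)).
\]
It remains to show that $\int|h_s(y)-\ell_s(y)|\nu(y-x)\,dy\le C\rho^{s-\alpha+\eps_1}$ for some $\eps_1>0$. Let $M=\rho^{-\beta/(8(d+3))}$. We split the integral into three parts.

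For $|y-x|\le\rho/2$ we have $g\approx\ell\approx\rho$ and $|g-\ell|\le C\rho^{\beta-1}|y-x|^2$. This part is at most $C\rho^{s-\alpha+\beta}$.

The part $|y-x|>M\rho$ is at most $C(M\rho)^{s-\alpha}\le C\rho^{s-\alpha}M^{\sigma_1-\alpha}$. Here we use Lemma \ref{lem:mean} for $h_s$ and direct integration for $\ell_s$.

In the remaining region, $\nu(y-x)\le C\rho^{-d-\alpha}$ and $|g-\ell|\le\eta^2\rho$, where $\eta^2:=CM^{1+\beta}\rho^\beta\le1$. Where $\ell>2\eta\rho$, we have $|g/\ell-1|\le\eta/2$, so $|h_s-\ell_s|\le C\eta\ell_s$. Where $\ell\le2\eta\rho$, we have $g\le3\eta\rho$, and we integrate $h_s$ and $\ell_s$ separately using \eqref{eq:layer}. So this part is at most
\[
C\rho^{s-\alpha}\big(\eta M^{d+s}+\eta^{1+s}M^{d-1}\big)\le C\rho^{s-\alpha}\eta^{1/2}M^{d+2}\le C\rho^{s-\alpha+\beta/8}.\qedhere
\]
\end{proof}

From now on $\tau=\sigma+\eps$. Note that $\tau<\alpha$ and $\kappa-K(\tau)>0$.

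\begin{lemma}\label{lem:FK}
Inequality \eqref{eq:FK} holds for all sufficiently small $r$.
\end{lemma}
\begin{proof}
Let $\diam\supp u\le r$. Keeping only the jumps longer than $r$, we get
\begin{equation}\label{eq:freeFK}
\cE(u)\ge c_1r^{-\alpha}\|u\|_2^2.
\end{equation}
Fix $M$ so large that $q\le\frac12c_1r^{-\alpha}$ on $\{\rho\ge Mr\}$ for all small $r$. If $\supp u$ lies in this set, we are done. Otherwise $\supp u\subset\{\rho\le(M+1)r\}$.

For $b\le1$ consider
\[
w=(h_\sigma-b^{-\eps}h_\tau)_+=h_\sigma-b^{-\eps}h_\tau+v,\qquad\text{where}\quad0\le v\le b^{-\eps}h_\tau\one_{g>b}.
\]
Let $\eta$ be small and $0<\rho(x)\le\eta b$. Then $g(x)\le b/2$, so $w$ is positive and $C^2$ near $x$, and $v$ vanishes on $B(x,cb)$. By Lemma \ref{lem:mean}, $\fl v(x)\le Cb^{-\eps}b^{\tau-\alpha}$. Together with \eqref{eq:bar}, this gives
\[
Lw(x)\le-b^{-\eps}\rho(x)^{\tau-\alpha}\big(c-C\eta^\eps-C\eta^{\alpha-\tau}\big).
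\]
Fix $\eta$ so that the bracket is at least $c/2$. Since $w(x)\le C\rho(x)^\sigma$ and $\eps\le\alpha$, we obtain
\[
-Lw(x)/w(x)\ge cb^{-\eps}\rho(x)^{\eps-\alpha}\ge cb^{-\alpha}.
\]
Now take $b=(M+1)r/\eta$ and apply \eqref{eq:barta}.
\end{proof}

By Theorem \ref{thm:crit}, the factorization \eqref{eq:fact} now holds. Lemma \ref{lem:off}, applied to $q$ minus a constant, gives $[\psi_t]_r\le C$ for $t<T$.

\begin{lemma}\label{lem:mass}
For $t<T$ and $x\in D$ we have $\psi_t(x)\approx(1\wedge\rho(x)/r)^\sigma$.
\end{lemma}
\begin{proof}
Put $w=h_\sigma-h_\tau$, and $w_s=h_s+h_{s+\eps}$ for $\sigma<s\le\tau$. Since $g\le1/2$, we have $w\approx h_\sigma$ and $w_s\approx h_s$. Also $\kappa-K(s)>0$ and $\kappa-K(s+\eps)\ge\kappa-K(\tau)>0$. So \eqref{eq:bar} gives $Lw\le0\le Lw_s$ on a boundary strip that does not depend on $s$. Hence there is $\lambda>0$, independent of $s$, with
\[
Lw\le\lambda w,\qquad Lw_s\ge-\lambda w_s\qquad\text{on }D.
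\]
For $x\in U\Subset D$, formula \eqref{eq:dyn} with $a=-\lambda$ and $a=\lambda$ gives
\begin{align}
\E^x[e_q(t\wedge\tau_U)w(X_{t\wedge\tau_U})]&\le e^{\lambda t}w(x),\label{eq:super}\\
\E^x[e_q(t\wedge\tau_U)w_s(X_{t\wedge\tau_U})]&\ge e^{-\lambda t}w_s(x).\label{eq:sub}
\end{align}

By \eqref{eq:super}, $\tP_tw\le e^{\lambda t}w$. On $D_r\cap B(x,2r)$ we have $w\approx\rho_r(x)^\sigma$, and $\psi_t\ge c$ by \eqref{eq:interior}. So \eqref{eq:fact} and \eqref{eq:fat} yield
\[
\psi_t(x)\rho_r(x)^\sigma\le C\tP_tw(x)\le C\hr(x)^\sigma.
\]
This is the upper bound, because $\hr/\rho_r\approx1\wedge\rho/r$ for $t<T$.

For the lower bound, take $U=\{\rho>\eta\}\cap B(0,n)$ in \eqref{eq:sub}. The event $\{t<\tau_U\}$ contributes at most $\tP_tw_s(x)$. Exits to $D^c$ contribute nothing. On $\{0<\rho\le\eta\}$ we have $w_s\le C\eta^{s-\sigma}w$, so by \eqref{eq:super} exits to this set contribute at most $C\eta^{s-\sigma}w(x)$. Since $q$ and $w_s$ are bounded on $\{\rho>\eta\}$, the other exits contribute at most $C_\eta\PP^x(\sup_{v\le t}|X_v|\ge n)$. Letting $n\to\infty$ and then $\eta\to0$, we get $\tP_tw_s\ge e^{-\lambda t}w_s$. By \eqref{eq:fact} and Lemma \ref{lem:mean},
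\[
\hr(x)^s\le C\tP_tw_s(x)\le C\psi_t(x)\,k_r*(\psi_th_s)(x)\le C\psi_t(x)\rho_r(x)^s.
\]
The constant does not depend on $s$, so we may let $s\downarrow\sigma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:half} and \ref{thm:smooth}]
Theorem \ref{thm:crit} and Lemmas \ref{lem:FK} and \ref{lem:mass} give continuity and \eqref{eq:main} for $t<T$. The half-space is a $C^{1,1}$ set, and for $q=\kappa_\delta x_d^{-\alpha}$ its kernel satisfies $\tp(t,x,y)=r^{-d}\tp(1,x/r,y/r)$. So Theorem \ref{thm:half} follows from the case $t=1$.

Let $D$ be bounded. Then $\tp(1,x,y)\approx\rho(x)^\sigma\rho(y)^\sigma$, and $\rho^\sigma\in L^2(D)$ because $\sigma>-1/2$. Thus $\tP_1$ is a Hilbert--Schmidt operator with positive kernel. It has a positive ground state $\phi_1$, and $\phi_1=e^{\lambda_1}\tP_1\phi_1\approx\rho^\sigma$. For $t\ge1$,
\[
\tp(t,x,y)=\tP_{t-1}[\tp(1,\cdot,y)](x)\approx\phi_1(y)\tP_{t-1}\phi_1(x)=e^{-\lambda_1(t-1)}\phi_1(x)\phi_1(y),
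\]
which is \eqref{eq:large}.
\end{proof}

\subsection{Subcritical potentials and convex sets}
\begin{proof}[Proof of Corollary \ref{cor:ex}]
In case (i), condition (a) follows from \eqref{eq:freeFK}. In case (ii) it suffices to prove \eqref{eq:FK} for $q=\kappa^*\rho^{-\alpha}$ and all $r>0$.

First let $D=(0,1)\subset\R$. The function $w(x)=(x(1-x))^{(\alpha-1)/2}\one_D(x)$ is the Kelvin transform of $x^{(\alpha-1)/2}\one_{x>0}$ under the map $x\mapsto x/(1-x)$ (cf.\ \cite{BBZ}). So \eqref{eq:power} gives $\fl w=-\kappa^*(x(1-x))^{-\alpha}w$ on $D$. By \eqref{eq:barta},
\[
Q(u)\ge\int Wu^2,\qquad W=\kappa^*\big((x(1-x))^{-\alpha}-\rho^{-\alpha}\big)>0.
\]
By Fatou's lemma this extends to the closure of $Q$. Applying it to the ground state $\phi_1$ shows that $\lambda_1>0$. Combined with Lemma \ref{lem:FK}, this gives \eqref{eq:FK} for all $r$. By scaling, the same constant works for every bounded interval. For a half-line, Lemma \ref{lem:FK} and scaling give \eqref{eq:FK} for all $r$. For the whole line, with zero potential, we have \eqref{eq:freeFK}.

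For $d\ge2$ we slice as in \cite{LS}. Let $\cE_1$ be the one-dimensional form and $m=\int_{S^{d-1}}|\omega_d|^\alpha d\omega$. By the Plancherel theorem,
\[
\cE(u)=\frac1m\int_{S^{d-1}}\int_{\omega^\perp}\cE_1\big(u(y+\cdot\,\omega)\big)\,dy\,d\omega.
\]
Each line meets $D$ in an interval. Let $n$ be the unit normal of the supporting hyperplane at a boundary point nearest to $x$. The distance from $x$ to $D^c$ along the line with direction $\omega$ is at most $\rho(x)/|\omega\cdot n|$. Applying the one-dimensional result on each line and integrating, we obtain
\[
\cE(u)\ge\kappa^*\int u^2\rho^{-\alpha}+cr^{-\alpha}\|u\|_2^2\qquad\text{whenever }\diam\supp u\le r.\qedhere
\]
\end{proof}

\subsection{Blowup}
\begin{proposition}\label{prop:blow}
If $D$ is $C^{1,\beta}$ and $q=\kappa\rho^{-\alpha}$ with $\kappa>\kappa^*$, then $\tp\equiv\infty$.
\end{proposition}
\begin{proof}
Let $\tp_*$ be the kernel for $\kappa^*\rho^{-\alpha}$, so that $\tp\ge\tp_*$. Duhamel's formula on $U\Subset D$ and monotone convergence give
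\[
\tp(t,x,y)\ge(\kappa-\kappa^*)\int_{t/3}^{2t/3}\int_D\tp_*(s,x,z)\rho(z)^{-\alpha}\tp_*(t-s,z,y)\,dz\,ds.
\]
Fix $t$, $x$ and $y$. By Theorem \ref{thm:smooth} with $\delta=1/2$, the integrand is at least $c\rho(z)^{-1}$ for $z$ near a given boundary point. This function is not integrable there.
\end{proof}

\end{document}
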